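\documentclass{amsart}

\usepackage[mathscr]{euscript}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Om}{\mathscr O}
\newcommand{\Ot}{{\tilde{\mathscr O}}}
\newcommand{\Os}{{\mathscr O'}}
\newcommand{\I}{\mathscr I}
\newcommand{\M}{\mathscr M}
\newcommand{\id}[1]{\mathfrak{#1}}
\newcommand{\kro}[2]{\left(\tfrac{#1}{#2}\right)}
\DeclareMathOperator{\norm}{\mathscr N}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Ideals for orders of level $p^2$ as lines in a plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pacetti and Tornar\'{\i}a on the
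ideals of quaternion orders of level $p^2$, on which their explicit Shimura
correspondence rests. The subideals of an ideal are identified with lines in a
free module of rank one over a commutative ring of $p^2$ elements. This
handles both steps down from a maximal order at once, with no classification
of suborders and no expansion of local units. One class count in the original
statement fails for $p=3$; we give a counterexample and the count that holds
for every odd prime.
\end{abstract}
\maketitle

\section*{Introduction}

Shimura \cite{Sh} attached to each Hecke eigenform of half integral weight an
eigenform of integral weight, and by the work of Waldspurger \cite{Wa} the
coefficients of the first encode central values of twists of the second. For
weight $2$ and prime level $p$, Gross \cite{Gr} went in the opposite direction
by means of the ideals of a maximal quaternion order $\Om$. Pacetti and
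Tornar\'{\i}a \cite{PT} reached level $p^2$ with a chain of orders
$\Om\supset\Ot\supset\Os$, each of index $p$ in the preceding one. Their main
theorem \cite[Theorem 2.6]{PT} describes the ideals along this chain. Its
proof uses a classification of the orders $\Os$ by orthogonal bases and
Hensel's lemma, and a computation of three unit groups by expansion in a
uniformizer. The step from $\Om$ to $\Ot$ is then quoted from \cite{PV}, and
the step from $\Ot$ to $\Os$ is argued separately.

Later work treats more general suborders. Pacetti and Sirolli \cite{PS} handle
Bass orders through local computations with the associated ternary forms. For
arbitrary orders, the ideals with a given extension form a coset space of
local units (see \cite[\S26.6]{Vo} and \cite[\S5]{SV}). To get the theorem
from this description one must still show that the smaller unit group is
normal in the larger and find the quotient. In \cite{PT2}, where the central
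value formula conjectured in \cite{PT} is proved, the orders $\Os$ are studied
through Pizer's determination \cite{Pi} of the bilateral $\Ot$-ideals.

In the first section we replace these local computations by one observation.
Let $R\subset S$ be either step of the chain. An element of $R$ acts on the
line $S/R$ by one scalar on the left and by another on the right. Both are
roots of its characteristic polynomial modulo $p$, which has only one root by
the definition of $\Ot$. So the conductor $\id m$ is a two-sided ideal of $S$,
and $S/\id m$, having $p^2$ elements, is commutative. The rest is linear
algebra over this ring. Our models are the classical computation of the class
group of a quadratic order from its conductor, and the minimal extensions of
commutative rings of Ferrand and Olivier \cite{FO}. For the second step, the
ideal $\id m$ and the description of subideals as intermediate lattices
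already occur in \cite[Lemma 2.8 and Proposition 2.9]{PT}, where the latter is
a consequence of the theorem. Here they are obtained first and directly.

In the second section we deduce the theorem. Nothing is quoted for this beyond
textbook facts about maximal orders. The third section has examples for $p=7$
and $p=3$. The latter shows that the original statement needs a correction at
that prime.

In the fourth section we recover from the theorem the construction of forms of
weight $3/2$ and level $4p^2$. This section is included for completeness, and
its method is that of \cite{Gr} and \cite[\S1]{PT}.

\section{Suborders of prime index in quaternion algebras}

Let $B$ be a definite quaternion algebra over $\Q$, with reduced norm $\norm$
and reduced trace $\Tr$. Each $x\in B$ is a root of
\[
  f_x(T):=T^2-(\Tr x)\,T+\norm x,
\]
whose discriminant we call $\Delta x$. A prime as a subscript denotes
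completion. Recall that a lattice is determined by its completions, and that
an element of a $\Z_q$-order is a unit exactly when its norm lies in
$\Z_q^\times$.

For an order $R$, a \emph{left $R$-ideal} is a lattice $\id a\subset B$ such
that $\id a_q=R_qx_q$ with $x_q\in B_q^\times$ for all primes $q$. Its norm
$\norm\id a$ is the greatest common divisor of the norms of its elements, and
so has the same valuation at $q$ as $\norm x_q$. Its \emph{right order} is
$R_r(\id a):=\{x\in B:\id ax\subseteq\id a\}$, with completions
$x_q^{-1}R_qx_q$. The \emph{class} $[\id a]$ consists of the ideals $\id ax$
with $x\in B^\times$. We write $\I(R)$ for the set of classes, and
$[\mathscr A]$ for the set of classes met by a set $\mathscr A$ of ideals.

Throughout this section $p$ is a prime and $R\subset S$ are orders with
\begin{equation}\label{eq:hyp}
  [S:R]=p\qquad\text{and}\qquad p\mid\Delta x\quad\text{for all }x\in R.
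  \tag{$*$}
\end{equation}

\subsection{The conductor}
Put $\id m:=\{x\in R: p\mid\norm x\}$.

\begin{lemma}\label{lem:conductor}\leavevmode
\begin{enumerate}
\item $\id m$ is a two-sided ideal of the ring $S$, and $R=\Z+\id m$.
\item The ring $A:=S/\id m$ is isomorphic to $\F_p[T]/(f_y)$, for any $y\in S$
  outside $R$. In particular it is commutative.
\item An element of $S_p$ is a unit if and only if its image in $A$ is a unit.
  The map $S_p^\times\to\Gamma:=A^\times/\F_p^\times$ is onto, with kernel
  $R_p^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Left and right multiplication by $x\in R$ on $S/R\cong\F_p$ are given by
two scalars, both roots of $f_x$ modulo $p$. Since $p\mid\Delta x$, they have
a common value $\lambda(x)$, and $\norm x\equiv\lambda(x)^2\pmod p$. Hence
$\id m$ is the kernel of the ring homomorphism $\lambda:R\to\F_p$, which gives
$R=\Z+\id m$. For $x\in\id m$ and $s\in S$, the products $xs$ and $sx$ lie in
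$R$ because $\lambda(x)=0$. Their norms are divisible by $p$, so they lie in
$\id m$.

(2) The $\F_p$-algebra $A$ has basis $1,y$, and $f_y(y)=0$.

(3) If $s\in S_p$ is invertible in $A=S_p/\id m_p$, then $ss'\in1+\id m_p$ for
some $s'\in S_p$. So $\norm(ss')\equiv\lambda(ss')^2=1\pmod p$, and $s$ is a
unit. The converse is clear, and surjectivity follows. By (1) the kernel is
$S_p^\times\cap R_p=R_p^\times$.
\end{proof}

\subsection{Subideals}
For a left $S$-ideal $\id a$, let $\Psi^S_R(\id a)$ be the set of left
$R$-ideals $\id c\subseteq\id a$ with $\norm\id c=\norm\id a$. Since
$\id a_p=S_px_p$, the quotient
\[
  V:=\id a/\id{ma}=\id a_p/\id m_p\id a_p
\]
is a free $A$-module of rank one, and thus a plane over $\F_p$. Call an
$\F_p$-line in $V$ \emph{generating} if it generates $V$ over $A$. Under an
isomorphism $V\cong A$ these are the lines $\F_pu$ with $u\in A^\times$, so
$\Gamma$ permutes them simply transitively.

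\begin{prop}\label{prop:lines}\leavevmode
\begin{enumerate}
\item A left $R$-ideal $\id c$ lies in $\Psi^S_R(\id a)$ if and only if
  $S\id c=\id a$. Consequently
  $\I(R)=\bigsqcup_{[\id a]\in\I(S)}[\Psi^S_R(\id a)]$.
\item The members of $\Psi^S_R(\id a)$ are the preimages in $\id a$ of the
  generating lines of $V$. Thus $\Gamma$ acts simply transitively on
  $\Psi^S_R(\id a)$.
\item They share one right order $E$, and
  $\#[\Psi^S_R(\id a)]=\#\Gamma\big/[R_r(\id a)^\times:E^\times]$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) This part is standard. Write $\id a_q=S_qx_q$ and $\id c_q=R_qz_q$. Both
conditions say that $z_qx_q^{-1}$ lies in $S_q$ and has unit norm, for every
$q$. So the sets $[\Psi^S_R(\id a)]$ are the fibers of the map
$\I(R)\to\I(S)$ given by $[\id c]\mapsto[S\id c]$.

(2) Since $R_q=S_q$ for $q\ne p$, part (1) says that $\Psi^S_R(\id a)$
consists of the lattices $\id c$ which agree with $\id a$ away from $p$ and
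satisfy
\[
  \id c_p=R_pz=\Z_pz+\id m_p\id a_p
\]
for some generator $z$ of the $S_p$-module $\id a_p$. By
Lemma~\ref{lem:conductor}(3), an element of $\id a_p$ is such a generator if
and only if its image generates $V$.

(3) Let $\id c\in\Psi^S_R(\id a)$. From $S\id c=\id a$ we get
$R_r(\id c)\subseteq R_r(\id a)$. Right multiplication by $x\in R_r(\id a)$ is
an $A$-linear map of $V$, so it is multiplication by an element of the
commutative ring $A$. It carries the generating line $\id c/\id{ma}$ into
itself exactly when that element is in $\F_p$. This condition does not involve
$\id c$, which proves the first claim.

If $\id cx$ also lies in $\Psi^S_R(\id a)$ for some $x\in B^\times$, then
$\id ax=S\id cx=\id a$. So the classes in $[\Psi^S_R(\id a)]$ correspond to
the orbits of $R_r(\id a)^\times$ on $\Psi^S_R(\id a)$, and every stabilizer
is $E^\times$.
\end{proof}

\section{Orders of level $p^2$}

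Now let $p$ be odd, let $B$ be ramified exactly at $p$ and $\infty$, and let
$\Om\subset B$ be a maximal order. We use the following standard facts
\cite[\S13.3]{Vo}: $\Om_p$ is the only maximal order of $B_p$, and
$\id P:=\{x\in\Om:p\mid\norm x\}$ is a two-sided ideal with
$\Om/\id P\cong\F_{p^2}$ and $\id P^2=p\Om$. Put
\[
  \Ot:=\{x\in\Om:p\mid\Delta x\}.
\]
This is the order $\Z+\id P$, of index $p$ in $\Om$. Indeed, $\id P$ is stable
under conjugation, so $\Tr\id P\subseteq\id P\cap\Z=p\Z$ and $p$ divides
$\Delta$ on $\Z+\id P$. Conversely, if $n\in\Z$ is a double root of $f_x$
modulo $p$, then $p$ divides $f_x(n)=\norm(x-n)$.

As in \cite{PT}, an \emph{order of level $p^2$} is any order $\Os$ of index
$p$ in $\Ot$. By the definition of $\Ot$, both $\Ot\subset\Om$ and
$\Os\subset\Ot$ satisfy \eqref{eq:hyp}.

\begin{lemma}\label{lem:groups}
The group $\Gamma$ is cyclic, of order $p+1$ for $\Ot\subset\Om$ and of order
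$p$ for $\Os\subset\Ot$. Moreover $p\Om\subset\Os$.
\end{lemma}

\begin{proof}
For the first pair $\id m=\id P$, so $\Gamma=\F_{p^2}^\times/\F_p^\times$. For
the second, $f_y$ has a double root modulo $p$ because $y\in\Ot$. Thus
$A=\F_p[\varepsilon]$ with $\varepsilon^2=0$, and
$\Gamma\cong1+\F_p\varepsilon$. In this ring the elements of $\id P$ map to
nonunits, that is, into $\F_p\varepsilon$. Therefore
$p\Om=\id P^2\subseteq\id m$.
\end{proof}

The last assertion serves only to make sense of the notation of \cite{PT}, in
which $\mathscr H$, $\mathscr G$ and $\mathscr S$ are the quotients of
$\Om_p^\times$, $\Ot_p^\times$ and $(\Os_p)^\times$ by
$\Z_p^\times(1+p\Om_p)$. By Lemma~\ref{lem:conductor}(3) we have
$\mathscr S\triangleleft\mathscr G\triangleleft\mathscr H$, and
$\mathscr G\backslash\mathscr H$ and $\mathscr S\backslash\mathscr G$ are the
two groups $\Gamma$.

\begin{thm}[{\cite[Theorem 2.6]{PT}, corrected for $p=3$}]\label{thm:main}
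Let $\id a$ be a left $\Om$-ideal and $\id b$ a left $\Ot$-ideal.
\begin{enumerate}
\item As $[\id a]$ runs over $\I(\Om)$, the sets $[\Psi^\Om_\Ot(\id a)]$
  partition $\I(\Ot)$.
\item The group $\mathscr G\backslash\mathscr H$ is cyclic and acts simply
  transitively on $\Psi^\Om_\Ot(\id a)$.
\item As $[\id b]$ runs over $\I(\Ot)$, the sets $[\Psi^\Ot_\Os(\id b)]$
  partition $\I(\Os)$. We have $\#\Psi^\Ot_\Os(\id b)=p$, and for any
  $\id c\in\Psi^\Ot_\Os(\id b)$,
  \[
    \#[\Psi^\Ot_\Os(\id b)]=
    \begin{cases}
      1&\text{if $p=3$ and $R_r(\id c)^\times\ne R_r(\id b)^\times$,}\\
      p&\text{otherwise.}
    \end{cases}
  \]
\item The order $R_r(\id c)$ is the same for all
  $\id c\in\Psi^\Ot_\Os(\id b)$.
\item The group $\mathscr S\backslash\mathscr G$ acts simply transitively on
  $\Psi^\Ot_\Os(\id b)$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:lines} and Lemma~\ref{lem:groups} to the two
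pairs. This gives every assertion, with the number of classes in (3) in the
form $p/[R_r(\id b)^\times:R_r(\id c)^\times]$. That number is $p$ if the two
unit groups agree and $1$ if they do not.

It remains to see that they agree for $p>3$. Let $x\in R_r(\id b)^\times$. As
$B$ is definite, $\norm x=1$ and $\Delta x=(\Tr x)^2-4\in\{0,-3,-4\}$. As
$R_r(\id b)_p$ is conjugate to $\Ot_p$, we also have $p\mid\Delta x$. Hence
$\Delta x=0$ and $x=\pm1$.
\end{proof}

\begin{remark}
In our action, $g\in S_p^\times$ replaces the component $R_pz$ of an ideal by
$R_pgz$. This is the action used in \cite{PT} for (5). For (2) that paper
multiplies the component at $p$ by $g\in\Om_p^\times$ on the right. If
$\id a_p=\Om_px_p$, this acts on $V$ as the scalar $x_pgx_p^{-1}$ modulo
$\id P_p$. Conjugation by $x_p$ preserves $\Om_p$ and $\id P_p$, so the two
actions differ by an automorphism of $\Gamma$, and (2) holds for both.
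\end{remark}

\section{Examples: primes $p=7$ and $p=3$}

For both primes $B$ has a basis $1,i,j,k$ with $i^2=-1$, $j^2=-p$ and
$k=ij=-ji$. Setting $\omega=\frac{1+j}2$, we may take
$\Om=\langle1,\omega,i,i\omega\rangle$. Then $\id P=\Om j$ and
$\Om/\id P=\F_p[i]$.

For $p=7$, Proposition~\ref{prop:lines} lists the eight members of
$\Psi^\Om_\Ot(\Om)$ as
\[
  \Z+\id P\qquad\text{and}\qquad\Z(t+i)+\id P\quad(0\le t\le6).
\]
If $\Os=\Z+\Z j+7\Om$, then $\id m=\Z j+7\Om$ and we may take $\varepsilon=k$.
The seven members of $\Psi^\Ot_\Os(\Ot)$ are $\Z(1+tk)+\id m$ with
$0\le t\le6$. Compare the tables in \cite[\S3]{PT}.

For $p=3$, let $\Os=\Z+\Z k+3\Om$. This is an order because $k^2=-3$. It has
index $9$ in $\Om$ and lies in $\Z+\id P$, so it has level $p^2$. Since
$\Delta\omega=-3$ and $\norm\omega=1$, the element $\omega$ is a unit of
$\Ot$. Since $k=2i\omega-i$, the coefficient of $\omega$ in any element of
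$\Os$ is divisible by $3$. So neither $\omega$ nor $\omega^2=\omega-1$ lies in
$\Os$, and
\[
  \Psi^\Ot_\Os(\Ot)=\{\Os,\ \Os\omega,\ \Os\omega^2\}
\]
consists of three distinct ideals in a single class. Thus the equality
$\#[\Psi^\Ot_\Os(\id b)]=p$, stated in \cite{PT} for all odd $p$, is false for
$p=3$.

\section{Shimura correspondence for level $p^2$}

For the moment let $R$ be any order in a definite quaternion algebra $B$, and
let $R^*:=\{w\in B:\Tr(wR)\subseteq\Z\}$. Fix positive integers $\Omega$ and
$N$ such that
\begin{equation}\label{eq:level}
  \Omega\mid\Delta x\quad(x\in R),\qquad\qquad
  N\Omega\norm w\in4\Z\quad(w\in R^*).
\end{equation}
These conditions pass to the right order of any left $R$-ideal $\id c$, since
it is locally conjugate to $R$. Let $a_d(\id c)$ be the number of
$x\in R_r(\id c)/\Z$ with $\Delta x=-d$. For a prime $\ell$, let
$\mathscr T_\ell(\id c)$ be the set of left $R$-ideals $\id d\subseteq\id c$
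with $\norm\id d=\ell\norm\id c$. On the complex vector space $\M(R)$ with
basis $\I(R)$, define linear maps by
\[
  t_\ell[\id c]:=\sum_{\id d\in\mathscr T_\ell(\id c)}[\id d],\qquad
  \Theta[\id c]:=\frac12\sum_{n\ge0}a_{\Omega n}(\id c)\,e^{2\pi in\tau}.
\]

We quote two results of Shimura \cite[\S2 and Theorem 1.7]{Sh}. First, let $Q$
be a positive definite integral ternary form, and let $G$ be the matrix of
$Q(x+y)-Q(x)-Q(y)$. If $NQ$ takes integer values on the dual lattice, then the
theta series of $Q$ lies in $M_{3/2}\bigl(N,\kro{2\det G}{\cdot}\bigr)$.
Second, for $\ell\nmid N$ and $\chi$ quadratic, the operator $T(\ell^2)$ on
$M_{3/2}(N,\chi)$ replaces the coefficients $c(n)$ by
\[
  c(\ell^2n)+\chi(\ell)\kro{-n}{\ell}c(n)+\ell\,c(n/\ell^2).
\]

\begin{prop}\label{prop:theta}
The map $\Theta$ takes values in $M_{3/2}\bigl(N,\kro{\Omega}{\cdot}\bigr)$.
If $\ell\nmid2N\Omega$ is a prime with $R_\ell\cong M_2(\Z_\ell)$, then
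$\Theta(t_\ell\mathbf v)=\Theta(\mathbf v)|T(\ell^2)$ for all
$\mathbf v\in\M(R)$.
\end{prop}

\begin{proof}
Put $E=R_r(\id c)$, so that $2\Theta[\id c]$ is the theta series of
$Q=-\Delta/\Omega$ on $E/\Z$. Identify $B/\Q$ with the quaternions of trace
zero. There $Q=4\norm/\Omega$, with bilinear form $-4\Tr(xy)/\Omega$. The dual
of $E/\Z$ consists of the vectors $\Omega w/4$ with $w\in E^*$ and $\Tr w=0$,
and $NQ(\Omega w/4)=N\Omega\norm w/4$ is an integer. In a standard basis
$i,j,ij$ the three diagonal coefficients of $\norm$ have square product, so
$2\det G$ equals $\Omega$ up to squares. This proves the first claim.

For the second it is enough to show that, for $d\ge0$,
\begin{equation}\label{eq:hecke}
  \sum_{\id d\in\mathscr T_\ell(\id c)}a_d(\id d)
  =a_{d\ell^2}(\id c)+\kro{-d}{\ell}a_d(\id c)+\ell\,a_{d/\ell^2}(\id c).
\end{equation}
We may assume $-d\equiv0,1\pmod4$, since otherwise every term vanishes. Then
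$X:=\{x\in B:\Delta x=-d,\ \Tr x=d\}$ consists of integral elements, and it
represents each class of discriminant $-d$ in $B/\Q$ once. If an integral
element is congruent modulo $\Q$ to an element of an order, it lies in that
order, because a difference of commuting integral elements is integral. Hence
$a_{d\ell^2}(\id c)$, $a_d(\id c)$ and $a_{d/\ell^2}(\id c)$ count the points
of $X$ in $\ell^{-1}E$, $E$ and $\Z+\ell E$, respectively. Let $\nu(x)$ be the
number of $\id d\in\mathscr T_\ell(\id c)$ with $x\in R_r(\id d)$. Then
\eqref{eq:hecke} is the sum over $x\in X$ of the identity
\[
  \nu(x)=\mathbf 1_{\ell^{-1}E}(x)+\kro{-d}{\ell}\mathbf 1_E(x)
         +\ell\,\mathbf 1_{\Z+\ell E}(x),
\]
which we now check.

All the lattices involved agree away from $\ell$, so we may suppose that
$x\in E_q$ for $q\ne\ell$. Write $E_\ell=\operatorname{End}(\Lambda)$, acting
on the right of $\Lambda=\Z_\ell^2$. The ideals $\id d$ correspond to the
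sublattices $\Lambda'\subset\Lambda$ of index $\ell$, through
$\id d_\ell=\id c_\ell y$ and $\Lambda'=\Lambda y$, and then
$R_r(\id d)_\ell=\operatorname{End}(\Lambda')$. So $\nu(x)$ counts the
$\Lambda'$ that are stable under $x$. There are three cases.
\begin{enumerate}
\item If $x\in E$, we are counting eigenlines of $x$ modulo $\ell$. There are
  $\ell+1$ when $x\in\Z+\ell E$, in which case $\ell\mid d$, and there are
  $1+\kro{-d}{\ell}$ otherwise.
\item If $\ell x\notin E$, then $\nu(x)=0$, since a stable $\Lambda'$ would
  contain $\ell\Lambda x$.
\item If $\ell x\in E$ but $x\notin E$, consider
  $\ell\Lambda+\ell\Lambda x$. This lattice is stable because $x$ is integral.
  It lies between $\ell\Lambda$ and $\Lambda$, which are not stable, so it has
  index $\ell$. Every stable $\Lambda'$ contains it, so $\nu(x)=1$.\qedhere
\end{enumerate}
\end{proof}

Return to the notation of \S2. We have $\Om^*=p^{-1}\id P$, because
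$\Tr\id P\subseteq p\Z$ and both lattices contain $\Om$ with index $p^2$. From
$p\Om\subset\Os$ we get $(\Os)^*\subset p^{-2}\id P$, whose elements have norm
in $p^{-3}\Z$. Thus $R=\Os$ satisfies \eqref{eq:level} with $\Omega=p$ and
$N=4p^2$.

\begin{coro}
The rule $\Theta^\Ot_\Os[\id b]:=\Theta[\id c]$, for any
$\id c\in\Psi^\Ot_\Os(\id b)$, defines a linear map
\[
  \Theta^\Ot_\Os:\M(\Ot)\longrightarrow
  M_{3/2}\bigl(4p^2,\kro{p}{\cdot}\bigr)
\]
which carries $t_\ell$ to $T(\ell^2)$ for every prime $\ell\nmid2p$.
\end{coro}

\begin{proof}
The map is well defined by Theorem~\ref{thm:main}(4). Since
$\Os_\ell=\Ot_\ell$ and $\id c_\ell=\id b_\ell$, the rule
$\id d\mapsto\Ot\id d$ is a bijection from $\mathscr T_\ell(\id c)$ to
$\mathscr T_\ell(\id b)$. Also $\id d\in\Psi^\Ot_\Os(\Ot\id d)$ by
Proposition~\ref{prop:lines}(1). Hence
$\Theta^\Ot_\Os(t_\ell[\id b])=\Theta(t_\ell[\id c])$, and
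Proposition~\ref{prop:theta} applies.
\end{proof}

In particular, suppose that $\mathbf v\in\M(\Ot)$ has the Hecke eigenvalues of
a newform $f$ of weight $2$ and level $p^2$. Then $\Theta^\Ot_\Os(\mathbf v)$
is either zero or an eigenform of the operators $T(\ell^2)$, $\ell\nmid2p$,
with those same eigenvalues. These are the forms that \cite{PT} attaches to
$f$.

\end{document}
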